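\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Closed-form traveling waves of the generalized\\ Kuramoto--Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kuramoto--Sivashinsky equation with dispersion and nonlinearity $u^mu_x$ is studied for arbitrary real $m>0$. It is proved that every traveling wave expressible in closed form satisfies an autonomous equation of the first order. Nothing is assumed about the singularities of the wave. All closed-form waves are determined for every $m\neq1/2$. A trigonometric and an elliptic solution are found at $m=3/2$.
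\end{abstract}

\section{Introduction}

In this paper we classify the exact traveling waves of the generalized Kuramoto--Sivashinsky equation
\begin{equation}\label{KS}
u_t+u^m u_x+\alpha u_{xx}+\beta u_{xxx}+\gamma u_{xxxx}=0,\qquad \gamma\neq0,\quad m>0 .
\end{equation}
At $m=1$ it models reaction--diffusion media \cite{KT}, flame fronts \cite{Siv} and falling liquid films \cite{Ben}. Other exponents arise for waves in viscoelastic tubes, see \cite{K08}.

At $m=1$ solitary waves and kinks were found in \cite{KT,K88}, and elliptic solutions in \cite{K90}. For arbitrary $m$ and zero constant of integration, Kudryashov \cite{K08} gave a kink (see also \cite{KD}) and a solitary wave. They exist respectively for
\begin{equation}\label{two}
\alpha=\frac{(2m^2+18m+27)\,\beta^2}{9\gamma\,(m+3)^2},\qquad
\alpha=\frac{m\,\beta^2}{\gamma\,(m+3)^2}.
\end{equation}
The same paper contains a periodic solution at $m=3$ and quotes four solvable cases at $m=2$:
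\begin{equation}\label{four}
\frac{\alpha\gamma}{\beta^2}=\frac{2}{25},\quad\frac{71}{225},\quad\frac{11}{5},\quad\frac{374}{2025}.
\end{equation}

Completeness results are known for single exponents and restricted classes of functions. All meromorphic waves were determined by Eremenko \cite{Er} at $m=1$ and by Conte and Ng \cite{CN} for a family containing the case $m=3$. Musette and Conte \cite{MC} looked for waves through first-order subequations. Demina \cite{De} used Puiseux series to classify the waves that satisfy such a subequation, for the case $m=1$ and for a modification of it. These results do not exclude other explicit waves, for example branched ones built from hypergeometric or Painlev\'e functions. For $m=1$, $\beta=0$, finding a closed-form wave for every value of the constant of integration is posed as an open problem in \cite{Mu}.

Our aim is to remove the restrictions on both the exponent and the class of functions. We allow any finite combination of algebraic and abelian functions, solutions of linear differential equations, and solutions of algebraic differential equations of order one or two. For all $m>0$ and all values of the parameters we prove that such a wave satisfies a first-order equation (Theorem~\ref{closed}). We then find all these equations for $m\ne1/2$ (Theorem~\ref{list}). In particular, for $m\notin\{\frac12,1,\frac32,2,3\}$ the two waves \eqref{two} are the only closed-form waves, and the problem of \cite{Mu} has no solution in this class. At $m=1/2$ we reduce the classification to a finite algebraic system but do not solve it.

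The use of weights to exclude invariant hypersurfaces over an arbitrary differential field comes from the work of Nishioka and Umemura on the first Painlev\'e equation \cite{Ni,Um}. Irreducibility theorems of this kind are known for generic equations \cite{DF,Ja}, but they do not apply to a given one. Darboux integrability at $m=1$, $\beta=0$ was excluded in \cite{LV}. The relation between the weight of a first integral and the exponents at a scale-invariant solution goes back to Yoshida \cite{Yo}. From \cite{Er,De} we take the idea of exploiting the finiteness of the set of expansions at infinity.

\section{Reduction of order for traveling waves of equation \eqref{KS}}

We use the notation
\begin{equation}
\begin{gathered}
n=m+3,\qquad \mu=\frac m3,\qquad k=-(1+\mu)(1+2\mu),\qquad \omega=e^{2\pi i/3},\\
a=\frac\alpha\gamma,\qquad b=\frac\beta\gamma,\qquad c=\frac{C_0}\gamma,\qquad h=\frac bn .
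\end{gathered}
\end{equation}
Put $u=\lambda w(z)$, where $z=x-C_0t$ and $\lambda^m=(m+1)\gamma k$. One integration gives
\begin{equation}\label{ode}
w_{zzz}+b\,w_{zz}+a\,w_z+f(w)=0,\qquad f(w)=k\,w^{m+1}-c\,w+d,
\end{equation}
where $d$ is the constant of integration. The parameters $a,b,c,d$ may be complex. A \emph{wave} is a nonconstant solution of \eqref{ode} which is holomorphic and nonzero in some disc, with a fixed branch of $\log w$. We write $v=w^m$ and $\Gamma=\ZZ+m\ZZ$.

A wave has \emph{closed form} if it belongs to the last field of a chain $\CC=K_0\subset K_1\subset\dots\subset K_l$ of differential fields of meromorphic functions in a disc, in which every step is of one of three kinds:
\begin{itemize}
\item[(a)] $K_{j+1}$ has transcendence degree at most two over $K_j$;
\item[(b)] $K_{j+1}$ is generated over $K_j$ by solutions of a linear differential equation of any order with coefficients in $K_j$;
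\item[(c)] $K_{j+1}$ is generated over $K_j$ by the affine coordinates of the image of $(g_1,\dots,g_p)\in K_j^p$ in an abelian variety $\CC^p/\Omega$.
\end{itemize}
Step (a) covers algebraic operations, integrals, exponentials, and all solutions of algebraic differential equations of order one or two over $K_j$. So the class contains the Liouvillian functions, the classical functions of Umemura \cite{Um} and the Painlev\'e transcendents.

\begin{theorem}\label{closed}
Let $m>0$. A wave has closed form if and only if $w_z$ is algebraic over $\CC(w,w^m)$.
\end{theorem}

We need three lemmas. In them $K\supset\CC$ is an algebraically closed differential field, which may contain new constants, and $\delta$ denotes its derivation applied to coefficients. A prime denotes $d/dw$. The ring $R$ of finite sums $\sum_{r\in\Gamma}g_rw^r$, $g_r\in K$, is a ring of Laurent polynomials in one or two variables, so it is factorial. We also use formal series $\sum g_rw^r$ with real exponents, well ordered in the decreasing direction (\emph{descending series}) or in the increasing direction (\emph{ascending series}). The series of either kind form an algebraically closed field \cite{Ma}.

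If $w_z=y(w)$, equation \eqref{ode} becomes
\begin{equation}\label{E}
y\,(yy')'+b\,yy'+a\,y+f=0 .
\end{equation}
When a series $y=y_0w^r+\dots$ is changed by a subordinate series $\varepsilon w^\rho+\dots$, the first term of \eqref{E} changes by
\begin{equation}\label{chi}
y_0^2\,\varepsilon\,\chi(r,\rho)\,w^{2r+\rho-2}+\dots,\qquad
\chi(r,\rho)=r(2r-1)+(r+\rho)(r+\rho-1).
\end{equation}

\begin{lemma}\label{inf}
Let $D=\delta+y\,d/dw$. The equation $D^2y+bDy+ay+f=0$ has exactly three solutions in descending series over $K$. They are
\begin{equation}\label{phi}
\phi_\zeta=w\sum_{j\ge0}A_j(d/w)\,(\zeta w^\mu)^{1-j},\qquad \zeta^3=1,
\end{equation}
where $A_j$ is a complex polynomial of degree at most $j/3$, independent of $\zeta$. Moreover
\[
A_0=1,\qquad A_1=-h,\qquad A_3(x)=A_3(0)-x/\chi_0,\qquad \chi_0=1+2\mu+3\mu^2 .
\]
\end{lemma}

\begin{proof}
Let $y=y_0w^r+\dots$. If $r\le1$, nothing cancels $kw^{m+1}$. So $r>1$, and $y_0^3r(2r-1)w^{3r-2}=-kw^{m+1}$. This gives $r=1+\mu$ and $y_0^3=1$. Since $r(2r-1)>1$, we have $\chi(r,\rho)>0$ for every real $\rho$.

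Suppose two solutions with the same $y_0$ differ by $\varepsilon w^\rho+\dots$. The terms containing $\delta$, $a$ or $b$ change in degree at most $r+\rho-1$, so they cannot cancel \eqref{chi}. Hence there are at most three solutions.

For existence, treat $t=\zeta w^\mu$ and $x=d/w$ as independent, so that $f=w(kt^3-c+x)$, and substitute \eqref{phi} into \eqref{E}. For $j\ge1$ the coefficient of $wt^{3-j}x^l$ is the coefficient of $x^l$ in $A_j$ times the positive number $\chi(1+\mu,1+(1-j)\mu-l)$, plus terms determined by $A_0,\dots,A_{j-1}$. This defines the $A_j$ recursively and gives the bound on the degree. The stated values follow from $\chi(1+\mu,1)=3(1+\mu)^2$ and $\chi(1+\mu,-2\mu)=\chi_0$.
\end{proof}

The next lemma says that equation \eqref{ode} has no invariant algebraic surface over any differential field.

\begin{lemma}\label{surf}
Let $\mathcal D=\delta+y\,\partial_w+s\,\partial_y-(bs+ay+f)\,\partial_s$ act on $R[y,s]$. If $P\neq0$ divides $\mathcal DP$, then $P$ is a unit.
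\end{lemma}

\begin{proof}
Multiply $P$ by a power of $w$ so that its least exponent of $w$ is zero, and write $\mathcal DP=\Lambda P$. All exponents of $w$ in $\mathcal DP$ exceed $-1$, and therefore so do those in $\Lambda$.

Give $w,y,s$ the weights $1$, $1+\mu$, $1+2\mu$. The operator
$\mathcal D_0=y\,\partial_w+s\,\partial_y-kw^{m+1}\partial_s$
raises the weight by $\mu$, and $\mathcal D-\mathcal D_0$ does not raise it. So the part $P_0$ of $P$ of highest weight satisfies $\mathcal D_0P_0=\Lambda_0P_0$, where $\Lambda_0$ is the part of $\Lambda$ of weight $\mu$. By the bound on the exponents, $\Lambda_0$ contains neither $y$ nor $s$.

The substitution $\pi:(y,s)\mapsto(\omega y,\omega^2s)$ satisfies $\mathcal D_0\pi=\omega^{-1}\pi\mathcal D_0$. Hence $H=P_0\cdot\pi P_0\cdot\pi^2P_0$ obeys $\mathcal D_0H=0$ and $\pi H=H$. Let $e$ be its weight, and write
\[
H=w^eQ(X,Z),\qquad X=y\,w^{-1-\mu},\qquad Z=s\,w^{-1-2\mu}.
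\]
The polynomial $Q$ satisfies
\begin{equation}\label{Q}
\bigl(Z-(1+\mu)X^2\bigr)Q_X+(1+2\mu)(1+\mu-XZ)\,Q_Z=-e\,X\,Q .
\end{equation}
The vector field on the left vanishes at $(1,1+\mu)$. Its linear part there has trace $-(3+4\mu)$ and determinant $3(1+\mu)(1+2\mu)$. The discriminant $-3-12\mu-8\mu^2$ is negative, so the eigenvalues $\varrho,\bar\varrho$ are not real. Let $\ell,\bar\ell$ be the corresponding linear coordinates.

By \eqref{Q}, the lowest homogeneous part of $Q$ at this point is an eigenvector of the linear part with the real eigenvalue $-e$. The monomial $\ell^i\bar\ell^{\,j}$ has eigenvalue $i\varrho+j\bar\varrho$, which is real only for $i=j$. So the lowest part is a multiple of $(\ell\bar\ell)^\nu$ for some $\nu\ge0$, and
\[
e=\nu\,(3+4\mu).
\]

The form $\ell\bar\ell$ vanishes in no real direction. Therefore $q(X)=Q(X,(1+\mu)X^2)$ has a zero of order exactly $2\nu$ at $X=1$. Since $q(\omega X)=q(X)$, we get $\deg q\ge6\nu$. On the other hand $H$ contains no negative powers of $w$, so every monomial $X^iZ^j$ of $Q$ satisfies
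\[
(i+2j)\left(\tfrac12+\mu\right)\le i(1+\mu)+j(1+2\mu)\le e .
\]
Thus $\nu(3+6\mu)\le\nu(3+4\mu)$. As $\mu>0$, this forces $\nu=0$. Then $P$ has weight zero and lies in $K$.
\end{proof}

\begin{lemma}\label{ind}
Suppose that a wave $w$, the function $v$ and the field $K$ lie in a common differential field, and $v\notin K$. Then the powers $w^r$, $r\in\Gamma$, are linearly independent over $K$.
\end{lemma}

\begin{proof}
For rational $m$ this is clear. Let $m$ be irrational, and suppose $G(w,v)=0$ with $G$ irreducible over $K$. Differentiation gives $\delta G+(wG_w+mvG_v)\,w_z/w=0$. The operator $w\partial_w+mv\partial_v$ multiplies different monomials by different numbers, and $G$ is not a monomial. So $G$ does not divide $wG_w+mvG_v$, and $w_z$ belongs to the function field $K(w,v)$ of the curve $G=0$.

Let $t$ be a local parameter at a pole of $v$ or a zero of $w$. Then
\[
0=\frac{v_z}v-m\frac{w_z}w=\bigl(\operatorname{ord}v-m\operatorname{ord}w+O(t)\bigr)\frac{t_z}t+O(1).
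\]
As $m$ is irrational, $t_z/t$ is regular there. Hence so are $w_z/w$, $w_{zz}/w$ and $w_{zzz}/w$. By \eqref{ode}, the function $g=kv+d/w$ then has no poles, so $g\in K$. Since $v\notin K$, we have $d\ne0$ and $K(w,v)=K(w)$. Differentiating $g$ we find
\[
\bigl(mg\,w-(m+1)d\bigr)\,w_z=g_z\,w^2 .
\]
So $g_z\neq0$, and $w_z$ has a simple pole at a finite nonzero value of $w$. At this point $w_{zz}$ and $w_{zzz}$ have poles of orders $3$ and $5$, while $f$ is regular. This contradicts \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
If $w_z$ is algebraic over $\CC(w,v)$, then $\CC(w,v,w_z)$ is reached by one step of kind (a).

Conversely, let $w$ have closed form. Adding one step, we may assume $v\in K_l$. Choose $j$ such that $v$ is transcendental over $K_j$ and algebraic over $K_{j+1}$. We first find a differential field $K$ such that
\begin{equation}\label{red}
v\ \text{is transcendental over }K,\qquad v,\,v_z,\,v_{zz}\ \text{are algebraically dependent over }K.
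\end{equation}

In case (a) take $K=K_j$. In case (b) write the equation as a homogeneous linear system over $K_j$, and adjoin a fundamental matrix $W$ whose entries are new indeterminates over $K_l$. Every solution is $W$ times a constant vector. In case (c) adjoin a point $W$ of the abelian variety which is generic over $K_l$ and has logarithmic derivative $(g_{1,z},\dots,g_{p,z})$. The given point differs from $W$ by a point with constant coordinates. In both cases $v$ is transcendental over $M=K_j(W)$ and algebraic over an extension of $M$ by finitely many constants. Adjoin these constants one at a time, and let $K$ be the last field over which $v$ is transcendental. Then \eqref{red} holds. We replace $K$ by its algebraic closure.

By Lemma \ref{ind} we may identify $R$ with the ring generated over $K$ by the functions $w^r$. The kernel of the map $y\mapsto w_z$, $s\mapsto w_{zz}$ is a prime ideal of $R[y,s]$ which is stable under $\mathcal D$. It is nonzero by \eqref{red}. It is not principal by Lemma \ref{surf}, so its height is at least two. Since it meets $R$ only in zero, $w_z$ is algebraic over $K(w,v)$.

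Embed $K(w,v,w_z)$ over $R$ into the field of descending series, and let $y$ be the image of $w_z$. The derivations $d/dz$ and $\delta+y\,d/dw$ agree on $R$, hence on this algebraic extension. By Lemma \ref{inf}, $y$ has complex coefficients. Expanding an algebraic equation for $y$ over $R$ in a basis of $K$ over $\CC$, we obtain a nontrivial equation over $\CC(w,v)$.
\end{proof}

\section{Solitary waves of equation \eqref{KS}}

We now determine the first-order equations. At $m=3/2$ and $m=3$ we identify waves that differ by a cube root of unity and have the same $w^m$. This only changes the choice of $\lambda$.

\begin{theorem}\label{list}
Let $m>0$ and $m\neq\frac12,1$. The closed-form waves of equation \eqref{ode} are exactly the nonconstant functions described in Table \ref{tab}. At $m=1$ the closed-form waves are exactly the waves that are meromorphic in $\CC$.
\end{theorem}

\begin{table}[ht]
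\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|l}
 &$m$&$a$&$c$&$d$&wave\\ \hline
I&any&$\frac{2m^2+18m+27}{9}h^2$&$kh^3$&$0$&$(w_z+hw)^3=w^{m+3}$\\
II&any&$mh^2$&$2(m+2)h^3$&$0$&$(w_z+2hw)^2(w_z-hw)=w^{m+3}$\\
III&$\frac32$&$4h^2$&$\frac34h^3$&$-\frac38h^5$&$2\xi_z=\xi^2-h\xi+\frac12h^2$\\
IV&$\frac32$&$a=h=0$&$\frac52\sigma$&$0$&$8\xi_z^3=(\xi^3+\sigma)^2$\\
V&$2$&$\frac{374}{81}h^2$&$\frac{140}{243}h^3$&$0$&$w=\eta^3+h\eta,\ \ 3\eta_z=\eta^3+\frac13h\eta$\\
VI&$2$&$55h^2$&$525h^3$&$0$&$w=\eta^3+12h\eta,\ \ 3\eta_z=\eta^3+15h\eta$\\
VII&$2$&$a=h=0$&$-\frac{65}3\sigma^2$&$-\frac{110}9\sigma^3$&$w=\eta^3-3\sigma,\ \ 3\eta_z=\eta^3-5\sigma$\\
VIII&$3$&$11h^2-8\sigma$&$6h(2\sigma-h^2)$&$6\sigma(\sigma-h^2)$&$w_z=w^2-hw+\sigma$\\
IX&$3$&$3h^2$&$10h^3+4\sigma$&$0$&$(w_z+2hw)^2(w_z-hw)=(w^3+\sigma)^2$
\end{tabular}
\caption{Closed-form waves. Here $b=(m+3)h$, $\xi=w^{1/2}$, and $\sigma$ is an arbitrary constant.}
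\label{tab}
\end{table}

The proof occupies this section and the next. Each row is obtained from an identity that is equivalent to \eqref{ode} on the nonconstant solutions of the given first-order equation, so sufficiency is verified along the way.

From now on $K=\CC$. Let $y_1,\dots,y_N$ be the conjugates of $w_z$ over $\CC(w,v)$. Denote their elementary symmetric functions by $e_j$ and their power sums by $p_j$. All $y_i$ satisfy \eqref{E}. As descending series they are distinct members of \eqref{phi}, so $N\le3$.

The functions $e_j$ and $p_j$ belong to $R$. Indeed, a prime $G\in R$ does not divide $wG'$, by the argument used in Lemma \ref{ind}. So $d/dw$ lowers every nonzero order along $G=0$ by exactly one. If $y_i$ had order $r<0$ there, the first term of \eqref{E} would have order $3r-2$, below all the others. Thus $e_j$ and $p_j$ are finite sums of powers of $w$, and we can compare their expansions at infinity and at zero.

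\begin{lemma}\label{zero}
Let the ascending series $y=y_0w^r+\dots$ satisfy \eqref{E}. Then either $r\ge1$ and $d=0$, or $r=1-1/\kappa$ with $\kappa\in\{1,2,3\}$. In the second case
\begin{equation}\label{loc}
y=\hat y+\vartheta(r)\,y_0^{-2}\,w^{n-2r}+\dots,\qquad 0<\vartheta(r)<\tfrac13,
\end{equation}
where $\hat y$ is a power series in $w^{1/\kappa}$ which solves \eqref{E} without the term $kw^{m+1}$. If $\kappa=3$, then $2y_0^3=-9d$, and $y_0$ determines both $y$ and $\hat y$.
\end{lemma}

\begin{proof}
If $r\ge1$, all terms of \eqref{E} except $d$ are $O(w)$. If $r<1$ and $r\ne0,\frac12$, the term $y_0^3r(2r-1)w^{3r-2}$ can be cancelled only by $d$. Then $r=\frac23$ and $2y_0^3=-9d$.

For $r=0,\frac12,\frac23$ the number $\chi(r,\rho)$ equals $\rho(\rho-1)$, $\rho^2-\frac14$, $\rho(\rho+\frac13)$ respectively. For $\rho>r$ it vanishes only when $r=0$, $\rho=1$. So $\hat y$ can be constructed recursively with the same $y_0$ as $y$ and, if $r=0$, with the same coefficient of $w$. The uniqueness statement follows in the same way. Subtracting the equations for $y$ and $\hat y$ and using \eqref{chi}, we obtain \eqref{loc} with $\vartheta(r)=-k/\chi(r,n-2r)$. The bounds hold because $\chi(r,n-2r)=-3k+\frac13(n-3r)^2$.
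\end{proof}

We call $r$ the \emph{type} of $y$. For rational $m$ the same proof applies at any point $w_0$ where $f$ is holomorphic. There, either $y=O(w-w_0)$, or $y$ is a power series in $(w-w_0)^{1/\kappa}$ with leading exponent $1-1/\kappa$. Consequently, over such points,
\begin{equation}\label{dz}
y\ \text{vanishes at each branch point, and}\ dz=dw/y\ \text{has no zeros.}
\end{equation}

\begin{lemma}\label{small}
If $N<3$, then either the wave is {\rm I} or $m\in\{\frac32,3\}$.
\end{lemma}

\begin{proof}
A sum of one or two cube roots of unity is not zero. So $e_1$ contains $w^{1+\mu}$, and $\mu\in\Gamma$. This means that $m=p/q$ in lowest terms with $3\mid p$. Then $\frac23\notin\Gamma$. Type $\frac23$ is therefore absent, since it would give a term $w^{2/3}$ in $e_1$.

Let $d=0$. An automorphism $w^{1/q}\mapsto\varepsilon w^{1/q}$ that multiplies $w^\mu$ by $\omega$ permutes the three series $\phi_\zeta/w$ cyclically. So they fall into conjugacy classes of equal size, and $N=1$. If $y_1=O(w)$, then $y_1=\zeta w^{1+\mu}-hw$, which is wave I. Otherwise the type is $0$ or $\frac12$. Since $1+\mu<n-1$, formula \eqref{loc} gives $2\mu\in\ZZ$. The type has the form $1-(j-1)\mu$, so $\mu\le1$.

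Let $d\ne0$. All types are $0$ or $\frac12$, and again $2\mu\in\ZZ$. The linear term of $A_3$ contributes a nonzero multiple of $w^{-2\mu}$ to $e_1$, and this must cancel. So $1+(1-j)\mu-l=-2\mu$ for some $(j,l)\ne(3,1)$ with $j\ge3l$. This forces $l=0$ and $1/\mu\in\ZZ$. In both cases $\mu\in\{\frac12,1\}$.
\end{proof}

Consider now $N=3$. Only powers of $(\zeta w^\mu)^3$ survive in symmetric functions of the series \eqref{phi}. Hence
\begin{equation}\label{e}
e_1=-3hw+\dots,\qquad e_2=Ew^2+\dots,\qquad e_3=w^n+Cw^3-\frac{3d}{\chi_0}\,w^2+\dots,
\end{equation}
where $E$ and $C$ are constants. The omitted terms of $e_j$ have exponents $j-im-l$ with integers $i\ge1$, $l\ge0$. By Lemma \ref{zero} no negative exponent occurs.

\begin{lemma}\label{sum}
If $N=3$ and $2m\notin\ZZ$, then all $y_i$ have type at least one.
\end{lemma}

\begin{proof}
Suppose first that $d\ne0$. Then \eqref{loc} holds for all three $y_i$, and $y_i^3=\hat y_i^3+3\vartheta(r_i)w^n+\dots$. The coefficient of $w^n$ in $p_3$ equals $3$ by \eqref{e}, while $\sum\vartheta(r_i)<1$. So we have a contradiction once we show that $\sum\hat y_i^3$ does not contain $w^n$.

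Only series of type $\frac23$ could contribute such a term. They have the form $\hat y=\sum_{j\ge2}g_j(\zeta w^{1/3})^j$, with different cube roots of unity $\zeta$ for different $y_i$. If there are three of them, $\sum\hat y_i^3$ has only integer exponents. If there are one or two, then $g_4=g_5=0$, because $e_1$ contains neither $w^{4/3}$ nor $w^{5/3}$. Substitute the first two terms of $\hat y$ into its equation. This produces only powers up to $w^1$, and the remainder $O(w^2)$ affects only powers from $w^{4/3}$ on. So these two terms form an exact solution, which equals $\hat y$ by uniqueness. Then $\hat y^3$ has degree at most $3<n$, as required.

Now let $d=0$, and suppose the least type $r$ is below one. By \eqref{e}, the sums $p_1$, $p_2$, $p_3-3w^n$ have degrees at most $1,2,3$. By Lemma \ref{zero} they are then polynomials in $w^{1/2}$. So are the coefficients of $F(y)=\prod(y-y_i)+w^n$. Let $x_i$ be the coefficient of $w^r$ in $y_i$, and put $\Pi(x)=\prod(x-x_i)$. For $x_i\ne0$, formula \eqref{loc} gives
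\[
w^n=F(y_i)=F(\hat y_i)+\vartheta(r)\,x_i^{-2}\,\Pi_x(x_i)\,w^n+\dots .
\]
The series $F(\hat y_i)$ has exponents in $\frac12\ZZ$, so it does not contain $w^n$. Hence every nonzero $x_i$ is a simple pole of $x^2/\Pi(x)$ with residue $\vartheta(r)<\frac13$. There is no pole at $x=0$. But the residues must add up to $1$, a contradiction.
\end{proof}

It remains to treat the case where $N=3$ and all types are at least one, for arbitrary $m$. Then $d=0$ and the omitted terms in \eqref{e} vanish. With $Y=w_z/w$ we have
\[
v=\Phi(Y)=Y^3+3hY^2+EY-C,\qquad G:=Y_z=\frac{mY\Phi}{\Phi_Y}.
\]
In terms of $Y$ and $G=Y_z$, equation \eqref{ode} reads
\begin{equation}\label{Y}
G_z+(3Y+b)\,G+Y^3+bY^2+aY+f/w=0 .
\end{equation}
At a pole of the rational function $G(Y)$ the term $G_z=GG_Y$ could not be cancelled. So $\Phi_Y$ divides $Y\Phi$. Then $\Phi$ has a multiple root, and if this root is only double, the other zero of $\Phi_Y$ is $Y=0$. This leaves two cases:
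\[
\Phi=(Y+h)^3,\quad G=\mu Y(Y+h);\qquad\quad
\Phi=(Y+2h)^2(Y-h),\quad G=\mu(Y+2h)(Y-h).
\]
In both, the coefficients of $Y^3$ and $Y^2$ in \eqref{Y} vanish identically. The other two coefficients give the values of $a$ and $c$ in rows I and II. For $h\neq0$ the solutions are
\begin{equation}\label{kink}
w^m=\frac{h^3}{8}\left(1-\tanh\frac{mh(z-z_0)}{6}\right)^3,
\end{equation}
\begin{equation}\label{sol}
w^m=-\frac{27h^3}{8}\left(1-\tanh\frac{mh(z-z_0)}2\right)^2\left(1+\tanh\frac{mh(z-z_0)}2\right).
\end{equation}
For $h=0$ both rows give $w^m=-27\,m^{-3}(z-z_0)^{-3}$. Solutions \eqref{kink} and \eqref{sol} are the waves of \cite{K08} with the relations \eqref{two}.

\section{Periodic and other special waves of equation \eqref{KS}}

Two cases are left. In the first, $N<3$ and $m\in\{\frac32,3\}$. In the second, $N=3$, $2m\in\ZZ$, and some $y_i$ has type below one. We write $\xi=w^{1/2}$.

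\medskip
\emph{The case $N=1$.} We may take $\zeta=1$ in \eqref{phi}. At $m=3$ we have $w_z=w^2-hw+\sigma$, and equation \eqref{ode} becomes
\[
(w^2-hw+\sigma)\,(6w^2+6hw+a+2\sigma-5h^2)=6w^4+cw-d .
\]
This gives row VIII, which is the Riccati family of \cite{CN}.

At $m=3/2$ the term $\xi^3$ in $y_1$ excludes type $0$, so $2\xi_z=\xi^2-h\xi+\sigma$. Equation \eqref{ode} becomes
\[
(\xi^2-h\xi+\sigma)\left(3\xi^3+3h\xi^2+\left(a+2\sigma-\tfrac72h^2\right)\xi+\tfrac32h\sigma\right)=3\xi^5+c\,\xi^2-d .
\]
The coefficients of $\xi^3$ and $\xi$ give $a=\frac{13}2h^2-5\sigma$ and $\sigma(h^2-2\sigma)=0$. The value $\sigma=0$ is wave I, and $\sigma=h^2/2$ is row III. For $h\ne0$ the latter is the periodic solution
\begin{equation}\label{tan}
w=\frac{h^2}{4}\left(1+\tan\frac{h(z-z_0)}4\right)^2,\qquad
m=\frac32,\quad\alpha=\frac{16\beta^2}{81\gamma},\quad C_0=\frac{2\beta^3}{243\gamma^2}.
\end{equation}

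\medskip
\emph{The case $N=2$ does not occur.} We may assume that the conjugates are $\phi_\omega$ and $\phi_{\omega^2}$. The discriminant $\Delta=(y_1-y_2)^2$ is not a square in $R$.

Let $m=3$. Since $e_1$ is a polynomial, \eqref{phi} gives $A_3(0)=0$ and
\[
e_1=-(w^2+2hw+A_2),\qquad \Delta=-3\,(w^4-2A_2w^2+\mathrm{const}).
\]
By \eqref{dz}, every zero of $\Delta$ of odd order is a zero of $e_1$. So $\Delta$ has a multiple zero. As $\Delta$ is even and not a square, $\Delta=-3w^2(w^2-2A_2)$ with $A_2\ne0$. Then $e_1=-(w^2-2A_2)$, which gives $A_2=0$, a contradiction.

Let $m=3/2$ and $g=A_3(0)$. Now \eqref{phi} gives
\[
e_1=-(\xi^3+2h\xi^2+A_2\xi+g),\qquad \Delta=-3\,(\xi^3-A_2\xi+g)^2+\Delta_1\xi+\Delta_0
\]
with constants $\Delta_0,\Delta_1$. The types cannot both be $0$, because $e_1$ contains $\xi^3$. If both are $\frac12$, then $g=\Delta_0=\Delta_1=0$ and $\Delta$ is a square. By the proof of Lemma \ref{small}, the only other possibility is that $y_1$ has type $0$ and $y_2$ has type $\frac12$. Then $g\ne0$, and by \eqref{loc}
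\[
y_1-y_2=2y_1-e_1=-g\,(1+\varepsilon_1w+\dots+\varepsilon_4w^4)+\xi\,(w+A_2)+O(\xi^9).
\]
Square this and compare with $\Delta$. The coefficients of $\xi^3$ and $\xi^5$ give $A_2\varepsilon_1=2$ and $\varepsilon_1+A_2\varepsilon_2=0$, so $\varepsilon_1^2+2\varepsilon_2=0$. The coefficient of $\xi^4$ then gives $2A_2=6A_2$, which contradicts $A_2\varepsilon_1=2$.

\medskip
\emph{The case $N=3$, $m=1$.} Here $f$ is a polynomial, so \eqref{dz} holds at all finite points. At infinity $w=t^3$ and $y\sim t^4$, so $dz$ does not vanish there either. Thus $d/dz$ is a holomorphic vector field on the compact Riemann surface of $y(w)$, and $w(z)$ is meromorphic in $\CC$.

Eremenko \cite[Theorem 1]{Er} proved that at $m=1$ every meromorphic wave is elliptic, rational in one exponential, or rational, and that these are the solutions of \cite{KT,K88,K90} and their rational limit. All of them have closed form. In particular, for $\beta=0$, $\alpha\ne0$ the only closed-form waves are those of Kuramoto and Tsuzuki. They require special values of the constant of integration, so the solution asked for in \cite{Mu} does not exist in our class.

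\medskip
\emph{The case $N=3$, $m\ge3/2$.} By \eqref{e}, $e_1=-3hw$, and $e_2-Ew^2$ is a multiple of $w^{2-m}$ which vanishes for $m>2$. It also vanishes for $m=3/2$, since by Lemma \ref{zero} the sum $p_2$ does not contain $w^{1/2}$. Divide \eqref{E} by $y$ and sum over the conjugates. This gives
\begin{equation}\label{tr}
f\,e_2=-S\,e_3,\qquad S=\tfrac12p_2''+b\,p_1'+3a=3(a-mh^2)-2E .
\end{equation}
We distinguish three subcases.

\smallskip
1. Let $e_2\ne0$. Then $S\ne0$, and the leading terms of \eqref{tr} give $S=-kE$. So $e_2=E(w^2+\rho)$ and $e_3=(w^2+\rho)f/k$, where $\rho=0$ unless $m=2$. Comparing the coefficient of $w^2$ with \eqref{e}, we get $d\,(\chi_0+3k)=0$, hence $d=0$. If $\rho=0$, all types are at least one. So $m=2$, $\rho\ne0$, and $Y=w_z/w$ satisfies
\[
Y^3+3hY^2+(1+\rho/v)\,(EY-v+c/k)=0,\qquad v=w^2 .
\]

Consider $dz=dv/(2vY)$ on the Riemann surface of this curve. Over $v=\infty$ there is one point, where $v\sim Y^3$. Over $v=0$ there is a branch point, where $Y^2\sim-E\rho/v$. At these two points $dz$ is regular and nonzero. At the remaining point over $v=0$ the function $Y$ is bounded, so $dz$ has a pole. By \eqref{dz} there are no zeros elsewhere. Hence the genus is zero and $dz$ has two poles, counted with multiplicity. In a suitable coordinate $T$ we have $v=T(T+B)^2$ with $B\ne0$, and $T_z=\frac23T(T+\tau)$. With $\eta=w/(T+B)$ this means
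\[
w=\eta^3+B\eta,\qquad 3\eta_z=\eta^3+\tau\eta .
\]

Put $\partial=3\,d/dz$, so that $\partial\eta^j=j(\eta^{j+2}+\tau\eta^j)$. Equation \eqref{ode} is $L(\partial)w=105w^3$, where $L=\partial^3+3b\partial^2+9a\partial-27c$. The coefficient of $\eta$ gives $L(\tau)=0$, so we can write
\[
L=(\partial-\tau)\bigl[(\partial-3\tau)(\partial-5\tau+L_1)+L_0\bigr].
\]
The coefficients of $\eta^7$, $\eta^5$ and $\eta^3$ give
\[
L_1=20B-6\tau,\qquad L_0=85B^2-74B\tau+24\tau^2,\qquad (B+2\tau)L_0=105B^3 .
\]
The last relation is $(B-\tau)(B-3\tau)(5B-4\tau)=0$. The root $B=\tau$ returns wave II. The other two roots give
\[
L=\partial^3+45\tau\partial^2+374\tau^2\partial-420\tau^3,\qquad
L=\partial^3+\tau\partial^2+\tfrac{11}5\tau^2\partial-\tfrac{21}5\tau^3 .
\]
These are rows V and VI, with $\eta^2=-\frac\tau2\bigl(1+\tanh\frac{\tau(z-z_0)}3\bigr)$. They correspond to the last two values in \eqref{four}.

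\smallskip
2. Let $e_2=0$ and $h\ne0$. By \eqref{tr}, $a=mh^2$. Put $U=Y+2h$ and $\theta=w\,d/dw$. The first-order equation becomes
\[
U^2(U-3h)=M^2,\qquad M^2=e_3/w^3-4h^3\in R .
\]
We have $G=\theta(M^2)/(3U)$ and $U^{-3}=(1-3h/U)/M^2$. Substitution turns \eqref{Y} into $\mathcal A+h\mathcal B/U=0$, where
\[
\begin{gathered}
\mathcal A=\tfrac23M\theta^2M+\tfrac29(\theta M)^2+2M\theta M+M^2+2(m+2)h^3+f/w,\\
\mathcal B=-\tfrac13M\,(2\theta-m)(2\theta+3)M .
\end{gathered}
\]
Both expressions lie in $\CC(w,v)$, and $U$ does not. So $\mathcal A=\mathcal B=0$. The second equation gives $M=w^{m/2}+\sigma w^{-3/2}$ up to sign. Then
\[
\mathcal A=\tfrac16(m+1)(m+3)\,\sigma\,w^{(m-3)/2}+2(m+2)h^3-c+d/w .
\]
Hence $d=0$, and either $\sigma=0$, which is wave II, or $m=3$ and $c=10h^3+4\sigma$. The latter is row IX, the elliptic family of \cite{K08,CN}.

\smallskip
3. Let $e_2=0$ and $h=0$. Then $a=b=0$ and $w_z^3=P$, where $P=e_3$. Equation \eqref{E} becomes
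\begin{equation}\label{P}
3PP''-P'^2+9fP=0 .
\end{equation}
Regard $P$ as a polynomial in $\xi$. It has degree $2n$ and a zero of order $6r$ at the origin, where $r\in\{0,\frac12,\frac23\}$ is the type. By \eqref{P} all its other zeros are multiple.

The polynomial $\tilde P=nP-wP'$ has degree at most $6$ in $\xi$ and the same order at the origin. A nonzero root of $P$ of multiplicity $j$ is a root of $\tilde P$ of multiplicity $j-1\ge j/2$. Counting roots we get $n-3r\le6-6r$, that is,
\[
m\le3-3r,
\]
with equality only if all nonzero roots of $P$ are double. This excludes $r=\frac23$. If $r=\frac12$, then $m=\frac32$ and equality holds.

If $r=0$, then $P-w^n$ and $\tilde P$ are polynomials in $w$ by \eqref{loc}. For noninteger $m$ we would have $P(\xi)-P(-\xi)=2\xi^{2n}$. Then $\xi$ and $-\xi$ are never both roots of $P$, the count doubles, and $2n\le6$, which is false. So $m=2$ or $m=3$.

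Since $P-w^n$ has degree at most three in $w$, we are left with
\[
P=\xi^3(\xi^3+\sigma)^2,\qquad P=(w-2\sigma)^3(w+3\sigma)^2,\qquad P=(w^3+\sigma)^2
\]
for $m=\frac32$, $2$, $3$ respectively. Equation \eqref{P} holds for them exactly when
\[
f=-3w^{5/2}-\tfrac52\sigma w,\qquad f=-\tfrac{35}9w^3+\tfrac{65}3\sigma^2w-\tfrac{110}9\sigma^3,\qquad f=-6w^4-4\sigma w .
\]
These are rows IV and VII, and row IX with $h=0$. Theorem \ref{list} is proved.

\medskip
Row IV is integrated by the Dixon elliptic functions, defined by $\operatorname{sm}_z=\operatorname{cm}^2$, $\operatorname{cm}_z=-\operatorname{sm}^2$, $\operatorname{sm}0=0$, $\operatorname{cm}0=1$. With $\sigma=-\varkappa^3\neq0$ we obtain
\begin{equation}\label{dix}
w=\varkappa^2\operatorname{sm}^2\frac{\varkappa\,(z-z_0)}2,\qquad m=\frac32,\quad\alpha=\beta=0,\quad C_0=-\frac52\gamma\varkappa^3 .
\end{equation}
Thus $m=3/2$ is a third exponent with elliptic waves, besides the exponents $1$ and $3$ of \cite{K08}. To our knowledge solutions \eqref{tan} and \eqref{dix} are new. For real values of the constants both have poles on the real axis, and in both the power $w^{3/2}=\xi^3$ is continued analytically through the zeros of $w$. Wave VII does not appear in \cite{K08}. It may be covered by the modified equation of \cite{De}, and we claim no priority for it.

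Finally, let $m=1/2$. Theorem \ref{closed}, Lemma \ref{small} and formula \eqref{e} remain valid. They show that every closed-form wave satisfies $w_z^3-e_1w_z^2+e_2w_z-e_3=0$, where $e_1,e_2,e_3$ are polynomials in $w^{1/2}$ of degrees at most $2$, $4$ and $7$. Substitution into \eqref{ode} gives a finite algebraic system for their coefficients. We have not determined whether it has solutions other than I and II.

\end{document}
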